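\documentclass[10pt,oneside,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gC}{\mathfrak{g}_{\mathbb{C}}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\el}{\mathfrak{l}}
\newcommand{\im}{\sqrt{-1}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\step}[2]{\par\smallskip\noindent{\bfseries Step #1.} {\itshape #2}\par\noindent}
\DeclareMathOperator{\imm}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[The Bott-Chern cohomology of complex nilmanifolds]
{The Bott-Chern cohomology of complex nilmanifolds by descent from the de Rham cohomology}
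\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nilmanifold; cohomology; Bott-Chern; Dolbeault; elliptic complex}
\subjclass[2020]{57T15; 22E25; 32C35}

\begin{document}

\begin{abstract}
We give a short proof of D. Angella's theorem that left-invariant forms compute the Bott-Chern cohomology of five classes of complex nilmanifolds, and that this property is open. The proof uses only the theorems of Engel, Nomizu and Hodge, and assumes no result on the Dolbeault cohomology of nilmanifolds. It applies to every left-invariant complex structure, so it also reproves the recent theorem of K. Hasegawa, L. Sillari and A. Tomassini.
\end{abstract}

\maketitle

\section*{Introduction}

Let $N=\Gamma\backslash G$ be a \emph{nilmanifold}: here $G$ is a connected simply-connected nilpotent Lie group, with Lie algebra $\g$, and $\Gamma$ is a discrete co-compact subgroup. By a theorem of K. Nomizu, \cite[Theorem 1]{nomizu}, the left-invariant forms compute the de Rham cohomology of $N$. If $N$ carries a left-invariant complex structure $J$, one asks the same of the Dolbeault cohomology and of the \emph{Bott-Chern cohomology}
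$$ H^{\bullet,\bullet}_{BC}(N)\;:=\;\frac{\ker\del\cap\ker\delbar}{\imm\del\delbar}\;. $$
The left-invariant forms make up a double complex $\wedge^{\bullet,\bullet}\gC^*$, where $\gC:=\g\otimes_\R\C$, and we write $i$ for the maps in cohomology induced by its inclusion in the double complex $\wedge^{\bullet,\bullet}N$ of all smooth forms.

The main theorem of D. Angella's paper \cite{angella} has two parts. The first says that $i$ is an isomorphism in Bott-Chern cohomology when $N$ is holomorphically parallelizable, when $J$ is Abelian, nilpotent or rational, and when $\g$ has a torus-bundle series compatible with $J$ and with the rational structure given by $\Gamma$. The second says that the left-invariant complex structures for which $i$ is an isomorphism form an open set. In this paper, both parts are obtained from a single argument, in which the five hypotheses play no role.

\smallskip
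\noindent{\bfseries Theorem} (see Theorem \ref{thm:main}){\bfseries .}
{\itshape For every nilmanifold $N=\Gamma\backslash G$, every left-invariant complex structure $J$ on $N$ and all $p,q\in\N$, the map
$$ i\colon H^{p,q}_{BC}(\gC)\longrightarrow H^{p,q}_{BC}(N) $$
is an isomorphism. In particular, this holds in the five cases above, and the property is open in the space of left-invariant complex structures on $N$.}
\smallskip

The statement is known, and our contribution is the proof. In \cite{angella}, the Bott-Chern case is reduced to the de Rham and Dolbeault cases, and openness is proved separately by spectral theory. The reduction was later put in algebraic form by D. Angella and H. Kasuya, \cite{angella-kasuya}, and by J. Stelzig, \cite{stelzig, stelzig-pluri}. Most of the difficulty, however, lies in the Dolbeault case. For the five classes, it is due to Y. Sakane, \cite{sakane}, to L.~A. Cordero, M. Fern\'andez, A. Gray and L. Ugarte, \cite{cfgu}, to S. Console and A. Fino, \cite{console-fino}, and to S. Rollenske, \cite{rollenske-geometry}, who work with towers of holomorphic fibrations and their spectral sequences; see also \cite{frr, rtw}. For arbitrary $J$, it was proved in 2026 by K. Hasegawa, L. Sillari and A. Tomassini, \cite[Theorem 1.1]{hst}, who deduced the Theorem above. Their proof combines the polynomial biholomorphism $(G,J)\simeq\C^n$ of \cite{hrstw}, H\"ormander's weighted $L^2$-estimates, a Cartan-Leray double complex of forms of polynomial growth, and a comparison of the cohomologies of a lattice, of a unipotent algebraic group and of a Lie algebra.

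We need none of these tools. We keep the manifold fixed and descend from $\gC$, which gives the de Rham complex, to $\g^{0,1}$, which gives the Dolbeault complex, through complex subalgebras $\kk$, one dimension at a time. Each $\kk$ defines an elliptic complex, so its cohomology with values in the functions of mean zero is finite-dimensional. At each step, a real vector $x$ normalizing $\kk$ acts on this cohomology, and the action is injective by induction. Now $x$ and $Jx$ both act with purely imaginary eigenvalues, while $Jx$ acts as $\im$ times $x$. So the action is also nilpotent, and the cohomology vanishes.

We have not found this descent in the literature; the origins of its ingredients are recorded in Remark \ref{rem:credits}. The whole proof is in \S\ref{sec:double} and \S\ref{sec:nil}. In \S\ref{sec:complements}, which is not needed for the Theorem, we recover the companion results of \cite{angella} on solvmanifolds and illustrate the descent on the Iwasawa manifold.

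\section{The Bott-Chern and Aeppli cohomologies of an exact double complex}\label{sec:double}

Let $\left(W^{\bullet,\bullet},\del,\delbar\right)$ be a double complex of vector spaces, so that $\del^2=\delbar^2=\del\delbar+\delbar\del=0$, with $W^{p,q}=0$ for $p<0$ and for $q<0$. Its \emph{Bott-Chern} and \emph{Aeppli} cohomologies are
$$ H_{BC}(W)\;:=\;\frac{\ker\del\cap\ker\delbar}{\imm\del\delbar}
\qquad\text{ and }\qquad
H_{A}(W)\;:=\;\frac{\ker\del\delbar}{\imm\del+\imm\delbar}\;. $$
The next fact is known, see \cite[Proposition 12]{stelzig} and \cite[Lemma 1.18]{stelzig-pluri}. We prove it by an inductive form of the diagram chase in \cite[Theorem 2.7]{angella}, which goes back to M. Schweitzer, \cite[\S1.c]{schweitzer}.

\begin{lemma}\label{lemma:double}
If $\ker\del=\imm\del$ and $\ker\delbar=\imm\delbar$ on $W$, then $H_{BC}(W)=0$ and $H_A(W)=0$.
\end{lemma}

\begin{proof}
We prove $H^{p,q}_{BC}(W)=0$ for all $p$ by induction on $q$, the case $q<0$ being trivial. Let $\omega\in W^{p,q}$ satisfy $\del\omega=\delbar\omega=0$, and write $\omega=\delbar\alpha$ with $\alpha\in W^{p,q-1}$. Then $\del\alpha\in W^{p+1,q-1}$ is killed by $\del$ and by $\delbar$, so $\del\alpha=\del\delbar\beta$ by induction. Hence $\alpha-\delbar\beta=\del\gamma$ for some $\gamma$, and $\omega=\delbar\del\gamma\in\imm\del\delbar$.

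If instead $\del\delbar\alpha=0$, then $\del\alpha=\del\delbar\beta$ by the first part, so $\alpha\in\delbar\beta+\imm\del$.
\end{proof}

\section{Cohomology computation on nilmanifolds}\label{sec:nil}

Fix a nilmanifold $N=\Gamma\backslash G$ and a left-invariant complex structure $J$. We regard the elements of $\g$ as vector fields on $N$; they trivialize $TN$. Since $J$ is integrable, its $(-\im)$-eigenspace
\begin{equation}\label{eq:g01}
\g^{0,1}\;=\;\left\{Jy-\im\,y \;:\; y\in\g\right\}
\end{equation}
is a complex subalgebra of $\gC$.

Let $\mu$ be a left-invariant volume form on $N$. Every $x\in\g$ preserves $\mu$, because $\tr\ad_x=0$, and so $\int_N(xf)\,\mu=0$ for every smooth function $f$. It follows that $x$ is skew-Hermitian for the $L^2$-product, and that
\begin{equation}\label{eq:functions}
\mathcal{C}^\infty(N;\C)\;=\;\C\oplus V\;,\qquad\text{ where }\quad V\;:=\;\left\{f\;:\;\textstyle\int_Nf\,\mu=0\right\}\;,
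\end{equation}
is a direct sum of $\gC$-modules.

For a complex subalgebra $\kk\subseteq\gC$ and a $\gC$-submodule $U\subseteq\mathcal{C}^\infty(N;\C)$, let $H^\bullet(\kk;U)$ be the cohomology of the Chevalley-Eilenberg complex $C^\bullet(\kk;U):=U\otimes\wedge^\bullet\kk^*$, whose differential is
$$ \de\alpha(y_0,\ldots,y_q)\;=\;\sum_j(-1)^j\,y_j\,\alpha(\ldots,\widehat{y_j},\ldots)+\sum_{j<k}(-1)^{j+k}\,\alpha\left([y_j,y_k],\ldots,\widehat{y_j},\ldots,\widehat{y_k},\ldots\right)\;. $$
For $\kk=\gC$ and $U=\mathcal{C}^\infty(N;\C)$, this is the de Rham complex of $N$. Restriction of cochains to a subalgebra is surjective and commutes with $\de$. If $x\in\gC$ \emph{normalizes} $\kk$, that is, if $[x,\kk]\subseteq\kk$, then the Lie derivative of forms induces on $C^\bullet(\kk;U)$ the operator
\begin{equation}\label{eq:lie}
L_x\alpha(y_1,\ldots,y_q)\;=\;x\,\alpha(y_1,\ldots,y_q)-\sum_j\alpha(y_1,\ldots,[x,y_j],\ldots,y_q)\;.
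\end{equation}
It is $\C$-linear in $x$ and commutes with $\de$, so it acts on $H^\bullet(\kk;U)$. For $x\in\kk$ this action is zero, by Cartan's formula $L_x=\de\,\iota_x+\iota_x\,\de$, where $\iota_x$ is the contraction with $x$.

Let $W:=C^\bullet(\gC;V)$ be the space of forms whose coefficients in a left-invariant co-frame have mean zero. It is stable under $\de$, under conjugation and, $J$ being left-invariant, under the decomposition into types. Thus \eqref{eq:functions} gives a direct sum of double complexes
\begin{equation}\label{eq:split}
\wedge^{\bullet,\bullet}N\;=\;\wedge^{\bullet,\bullet}\gC^*\;\oplus\;W^{\bullet,\bullet}\;.
\end{equation}
Consequently, in each of the cohomologies we consider, \emph{$i$ is injective, and it is an isomorphism if and only if the corresponding cohomology of $W$ vanishes.}

\subsection{Classical results by Engel, Hodge and Nomizu}\label{subsec:classical}

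The proof relies on the following three theorems. None of them involves a complex structure on $N$.

\begin{thm}[Engel; see {\cite[\S3.3]{humphreys}}]\label{thm:engel}
If a Lie algebra acts on a non-zero finite-dimensional vector space by nilpotent endomorphisms, then these are all strictly upper triangular in a suitable basis. In particular, they kill a common non-zero vector.
\end{thm}

\begin{thm}[Hodge; see {\cite[Theorem IV.5.2]{wells}}]\label{thm:hodge}
An elliptic complex of first-order differential operators between complex vector bundles on a compact manifold has finite-dimensional cohomology. For any choice of a volume form and of Hermitian metrics on the bundles, every class has a smooth representative that is $L^2$-orthogonal to all exact sections.
\end{thm}

\begin{thm}[{\cite[Theorem 1]{nomizu}}]\label{thm:nomizu}
On every nilmanifold, $i$ is an isomorphism in de Rham cohomology. Equivalently, $H^\bullet(\gC;V)=0$.
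\end{thm}

\begin{rem}
For completeness, we recall the usual proof of Theorem \ref{thm:nomizu}, by induction on $\dim G$. If $\dim G=0$, then $V=0$. Otherwise, there is a central $z\in\g\setminus\{0\}$ with $\exp z\in\Gamma$, and the quotient of $N$ by the periodic flow of $z$ is a nilmanifold $N'$ with Lie algebra $\g':=\g/\R z$, see \cite[Chapter II]{raghunathan}. Averaging along the flow splits the module $V$ as $V'\oplus V''$, where $V'$ consists of the functions of mean zero on $N'$ and $z$ is bijective on $V''$. On $C^\bullet(\gC;V'')$, the operator $L_z$ is bijective and null-homotopic, so this complex is exact. On $C^\bullet(\gC;V')$, we have $L_z=0$, so $\iota_z$ anti-commutes with $\de$. The kernel and the image of $\iota_z$ both equal $C^\bullet(\g'_\C;V')$, which is exact by induction; hence $C^\bullet(\gC;V')$ is exact too.
\end{rem}

\subsection{From the de Rham cohomology to the Dolbeault cohomology}\label{subsec:descent}

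All the analysis we need is contained in the next lemma.

\begin{lemma}\label{lemma:imaginary}
Let $\kk$ be a complex subalgebra with $\g^{0,1}\subseteq\kk\subseteq\gC$, and let $q\in\N$. Then $H^q(\kk;V)$ is finite-dimensional. If a real vector $x\in\g$ normalizes $\kk$, then every eigenvalue of $L_x$ on $H^q(\kk;V)$ has real part zero.
\end{lemma}

\begin{proof}
By \eqref{eq:functions}, it is enough to prove both claims with $U:=\mathcal{C}^\infty(N;\C)$ in place of $V$. The elements of $C^\bullet(\kk;U)$ are the sections of the trivial bundle $N\times\wedge^\bullet\kk^*$, and the symbol of $\de$ at a real covector $\xi\in\g^*\setminus\{0\}$ is, up to a constant factor, the exterior product with $\xi|_\kk$. By \eqref{eq:g01}, a real covector vanishing on $\g^{0,1}$ is zero. Hence $\xi|_\kk\neq0$, the complex is elliptic, and Theorem \ref{thm:hodge} gives the first claim.

By \eqref{eq:lie}, on $U\otimes\wedge^q\kk^*$ we have $L_x=x\otimes\id+\id\otimes T$, where $T$ is nilpotent because $\ad_x$ is. Fix $\varepsilon>0$. After rescaling, a Jordan basis $\{e_j\}$ for $T$ satisfies $Te_j\in\{0,\,\varepsilon e_{j-1}\}$. Declare it orthonormal, so that $\|T\|\leq\varepsilon$. This metric is constant along $N$, so $x\otimes\id$ is skew-Hermitian for the $L^2$-product that it defines together with $\mu$.

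Let $\lambda$ be an eigenvalue of $L_x$ on $H^q(\kk;U)$. By Theorem \ref{thm:hodge}, an eigenvector has a representative $\alpha\neq0$ orthogonal to the exact cochains, and in particular to $L_x\alpha-\lambda\alpha$. Therefore
$$ \lambda\,\|\alpha\|^2\;=\;\left\langle(x\otimes\id)\,\alpha,\,\alpha\right\rangle+\left\langle(\id\otimes T)\,\alpha,\,\alpha\right\rangle\;. $$
Taking real parts gives $|\operatorname{Re}\lambda|\leq\varepsilon$. Since $\lambda$ does not depend on the metric and $\varepsilon$ is arbitrary, $\operatorname{Re}\lambda=0$.
\end{proof}

We can now carry out the descent.

\begin{thm}\label{thm:descent}
For every complex subalgebra $\kk$ with $\g^{0,1}\subseteq\kk\subseteq\gC$, one has $H^\bullet(\kk;V)=0$.
\end{thm}

\begin{proof}
We argue by induction on the codimension of $\kk$. The case $\kk=\gC$ is Theorem \ref{thm:nomizu}, so let $\kk\neq\gC$, and fix $q\in\N$.

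\step{1}{Some real vector $x\in\g$, not belonging to $\kk$, normalizes $\kk$.}
Theorem \ref{thm:engel}, applied to the adjoint action of $\kk$ on $\gC/\kk$, gives $a,b\in\g$ such that $a+\im\,b$ normalizes $\kk$ and is not in $\kk$. By \eqref{eq:g01}, the real vector $x:=a+Jb$ is congruent to it modulo $\kk$, so it has the same two properties.

\step{2}{The operator $L_x$ is nilpotent on $H^q(\kk;V)$.}
By \eqref{eq:g01} again, $Jx-\im\,x\in\kk$. Hence the real vector $Jx$ also normalizes $\kk$, and $L_{Jx}=\im\,L_x$ on $H^q(\kk;V)$. If $\lambda$ is an eigenvalue of $L_x$, then Lemma \ref{lemma:imaginary}, applied to $x$ and to $Jx$, shows that both $\lambda$ and $\im\,\lambda$ have real part zero. So $\lambda=0$. As $H^q(\kk;V)$ is finite-dimensional, the claim follows.

\step{3}{The operator $L_x$ is injective on $H^q(\kk;V)$.}
The space $\el:=\kk\oplus\C x$ is a subalgebra, and $H^q(\el;V)=0$ by induction. The map $\gamma\mapsto\left(\gamma|_\kk,\,(\iota_x\gamma)|_\kk\right)$ identifies $C^\bullet(\el;V)$ with $C^\bullet(\kk;V)\oplus C^{\bullet-1}(\kk;V)$. By Cartan's formula, the differential becomes
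$$ \de(\alpha,\,\beta)\;=\;(\de\alpha,\;L_x\alpha-\de\beta)\;. $$
Suppose that $\alpha\in C^q(\kk;V)$ is closed and that $L_x\alpha=\de\beta$. Then $(\alpha,\beta)\in C^q(\el;V)$ is closed, hence exact, and so its first component $\alpha$ is exact.

\smallskip
A vector space with an injective nilpotent endomorphism is zero, so $H^q(\kk;V)=0$.
\end{proof}

\subsection{Computation of the Bott-Chern cohomology}\label{subsec:main}

Let $\mathcal{C}(\g)\subset\operatorname{End}(\g)$ denote the space of left-invariant complex structures.

\begin{thm}\label{thm:main}
For every nilmanifold $N=\Gamma\backslash G$, every $J\in\mathcal{C}(\g)$ and every $\star\in\{\delbar,\,\del,\,BC,\,A\}$, the map
$$ i\colon H^{\bullet,\bullet}_{\star}(\gC)\longrightarrow H^{\bullet,\bullet}_{\star}(N) $$
is an isomorphism. In particular, in each bidegree, the set of $J$ for which $i$ is an isomorphism is the whole of $\mathcal{C}(\g)$, and so it is open.
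\end{thm}

\begin{proof}
By \eqref{eq:split}, we have to show that $H_\star(W)=0$. Restriction to $\g^{0,1}$ identifies $\left(W^{0,\bullet},\delbar\right)$ with $C^\bullet(\g^{0,1};V)$, which is exact by Theorem \ref{thm:descent}.

Now fix $p\leq\dim_\C N$. The algebra $\g^{0,1}$ acts on $\wedge^{p,0}\gC^*$ by the nilpotent operators $\omega\mapsto L_y\omega=\iota_y\delbar\omega$. By Theorem \ref{thm:engel}, there is therefore a basis $\omega^1,\ldots,\omega^m$ of $\wedge^{p,0}\gC^*$ such that $\delbar\omega^j=\sum_{k<j}\theta^j_k\wedge\omega^k$, where the $\theta^j_k$ are left-invariant $(0,1)$-forms. Hence the spaces
$$ F_j\;:=\;\bigoplus_{k\leq j}W^{0,\bullet}\wedge\omega^k\;,\qquad 0\leq j\leq m\;, $$
are subcomplexes of $F_m=\left(W^{p,\bullet},\delbar\right)$, and each $F_j/F_{j-1}$ is isomorphic to the exact complex $\left(W^{0,\bullet},\delbar\right)$. By induction on $j$, every $F_j$ is exact. Thus $H_{\delbar}(W)=0$.

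Conjugation gives $H_\del(W)=0$, and then Lemma \ref{lemma:double} gives $H_{BC}(W)=0$ and $H_A(W)=0$.
\end{proof}

\begin{rem}\label{rem:credits}
The splitting \eqref{eq:split} is the familiar averaging of forms, see \cite{belgun}, and compare \cite[Lemma 9]{console-fino} and \cite[Lemma 2.6]{angella}. For the Dolbeault complex as a Chevalley-Eilenberg complex of $\g^{0,1}$, see \cite{rollenske-lie}. The subalgebras $\kk$ are examples of left-invariant \emph{elliptic involutive structures}, whose cohomology on compact Lie groups is studied by M.~R. Jahnke in \cite{jahnke}. Step 3 is a piece of the Hochschild-Serre sequence, \cite{hochschild-serre}, for an ideal of codimension one, in the form used by J. Dixmier in \cite{dixmier}. Step 2 is related in spirit to the results on the action of holomorphic Killing fields on Dolbeault cohomology, see \cite[\S31.3]{ornea-verbitsky}; our vector fields need not be Killing, and the nilpotency of $\ad_x$ is used instead.
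\end{rem}

\section{Complements on solvmanifolds and on the Iwasawa manifold}\label{sec:complements}

\subsection{Solvmanifolds}

The reduction to the Dolbeault case and the openness are stated in \cite[Theorem 2.7, Theorem 2.9]{angella} for \emph{solvmanifolds}, that is, with $G$ solvable. We recover both, the first one without the hypothesis on the de Rham cohomology. The proof of the second is a variant of the semi-continuity argument in \cite[Theorem 1]{console-fino} and \cite{angella}.

\begin{thm}
Let $X=\Gamma\backslash G$ be a compact solvmanifold, with $\Gamma$ discrete.
\begin{enumerate}
\item[(a)] If $J\in\mathcal{C}(\g)$ and $i$ is an isomorphism in Dolbeault cohomology, then it is an isomorphism in the Bott-Chern and Aeppli cohomologies.
\item[(b)] For each $\star\in\{\delbar,\,\del,\,BC,\,A\}$, the $J\in\mathcal{C}(\g)$ for which $i\colon H^{\bullet,\bullet}_\star(\gC)\to H^{\bullet,\bullet}_\star(X)$ is an isomorphism form an open set.
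\end{enumerate}
\end{thm}

\begin{proof}
A Lie group with a lattice is unimodular, \cite[Lemma 6.2]{milnor}, so \eqref{eq:functions} and \eqref{eq:split} hold on $X$. Part (a) then follows from conjugation and Lemma \ref{lemma:double}.

For (b), fix a scalar product $g$ on $\g$, and let $\Delta_J$ be the Laplacian of the cohomology $H_\star$ for the Hermitian metric $g+g(J\cdot,J\cdot)$. It is elliptic, of order $r=2$ or $r=4$, and its kernel maps isomorphically onto $H_\star(X)$, see \cite[\S2]{schweitzer}. In a fixed left-invariant co-frame, $\Delta_J$ is a matrix of polynomials in left-invariant vector fields, whose coefficients are constant on $X$ and continuous in $J$. So it preserves the two summands of \eqref{eq:split}, whose underlying spaces do not depend on $J$. Hence $i$ is an isomorphism if and only if $\Delta_J$ is injective on $W$.

If this is the case, the elliptic estimate and Rellich's lemma give $c>0$ such that $\|\Delta_J\alpha\|_0\geq c\,\|\alpha\|_r$ for all $\alpha\in W$, in Sobolev norms. For $J'$ close to $J$, we have $\|(\Delta_{J'}-\Delta_J)\alpha\|_0\leq\frac c2\,\|\alpha\|_r$ for all $\alpha$, and so $\Delta_{J'}$ is injective on $W$ as well.
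\end{proof}

\subsection{The descent on the Iwasawa manifold}

The Iwasawa manifold and its small deformations have left-invariant $(1,0)$-co-frames $\{\varphi^1,\varphi^2,\varphi^3\}$ such that
$$ \de\varphi^1\;=\;\de\varphi^2\;=\;0\qquad\text{ and }\qquad\de\varphi^3\;\in\;\wedge^2\,\C\left\langle\varphi^1,\,\varphi^2,\,\bar\varphi^1,\,\bar\varphi^2\right\rangle\;, $$
see \cite[\S3.3]{angella}. Let $\{Z_1,Z_2,Z_3\}$ be the dual frame. All brackets lie in the central subspace $\C\langle Z_3,\bar Z_3\rangle$, so the proof of Theorem \ref{thm:descent} can be run along the chain
$$ \gC\;\supset\;\g^{0,1}\oplus\C\langle Z_2,Z_3\rangle\;\supset\;\g^{0,1}\oplus\C\langle Z_3\rangle\;\supset\;\g^{0,1}\;, $$
with $x=Z_j+\bar Z_j$ at the $j$-th step. The same three steps thus justify, for all the deformations at once, the use of left-invariant forms in the computations of \cite[\S4]{angella}.

\end{document}
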